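\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tw}{\operatorname{tw}}

\title{A faithful Wada-type representation of virtual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a solution of the free-product Yang-Baxter equation on the free group of rank three which represents every virtual braid group faithfully. Thus $VB_n$ embeds in $\aut(F_{3n})$, which settles the question whether it acts faithfully on a finitely generated free group. The same method embeds $VB_n$ in the mapping class group of a closed surface.
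\end{abstract}
\maketitle

\section{Introduction}

For $n\geq 2$, the virtual braid group $VB_n$ has generators $\sigma_1,\ldots,\sigma_{n-1}$, $s_1,\ldots,s_{n-1}$ and relations
\begin{gather*}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\quad
s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\quad
s_is_{i+1}\sigma_i=\sigma_{i+1}s_is_{i+1},\\
s_i^2=1,\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i,\quad s_is_j=s_js_i,\quad \sigma_is_j=s_j\sigma_i\quad(|i-j|>1).
\end{gather*}
We write $F_m$ for the free group of rank $m$. Automorphisms and mapping classes act on the left.

The classical braid group acts faithfully on $F_n=\langle x_1,\ldots,x_n\rangle$ by the Artin representation
\[ \sigma_i:\quad x_i\mapsto x_{i+1},\qquad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1}. \]
Here and below, generators which are not displayed are fixed. The action extends to $VB_n$ if $s_i$ exchanges $x_i$ and $x_{i+1}$. Its image is the {\em welded braid group} $WB_n$, consisting of the automorphisms which send every generator to a conjugate of a generator \cite{frr}. For $n\geq 3$ this extension is not faithful.

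More generally, let $G$ be a group, and let $\tau\in\aut(G*G)$ satisfy
\[ (\tau*id)(id*\tau)(\tau*id)=(id*\tau)(\tau*id)(id*\tau). \]
This is Ito's {\em free-product group-theoretical Yang-Baxter equation} (FGYBE) \cite{i}. Let $\sigma_i$ act on the $n$-fold free product $G^{*n}$ by $\tau$ on the factors $i$ and $i+1$, and let $s_i$ exchange these factors. We call the resulting homomorphism $VB_n\to\aut(G^{*n})$ the {\em Wada-type representation} defined by $\tau$. For $G=\Z$, Wada \cite{w} found seven types of solutions, and Ito \cite{i} proved that there are no others.

Bardakov \cite{b} and Manturov \cite{m} refined the Artin representation to a homomorphism $VB_n\to\aut(F_{n+1})$, and the question of its faithfulness was raised. Chterental \cite{c} found an element of the kernel for $n=4$. He also gave a faithful action of $VB_n$ on a set of curve diagrams (see also \cite{bdv}), but this is not an action by group automorphisms. Further representations, on free products of a free group and a free abelian group, are studied in \cite{bmn}; to our knowledge none of them has been shown to be faithful for all $n$. Suciu and Wang \cite[\S 1.1]{sw} record as an open question, going back to \cite{b}, whether virtual braid groups, or their pure subgroups, are subgroups of automorphism groups of free groups.

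We show that they are, and that one solution of FGYBE gives the embedding for every $n$. We take the equation from \cite{i}. There letters which cannot be canceled rule out solutions; here uncanceled terms of a polynomial rule out elements of the kernel.

Let $G$ be free on $x,a,b$, so that $G^{*n}=F_{3n}$ is free on $x_i,a_i,b_i$ $(1\leq i\leq n)$. For $i\neq j$ put $y=a_ix_ja_i^{-1}$ and $c=a_ib_ja_i^{-1}b_j^{-1}$, and define
\begin{align*}
d_{ij}&:\quad x_i\mapsto y,\qquad x_j\mapsto x_j^{-1}a_i^{-1}x_ia_ix_j,\qquad b_j\mapsto (y^{-1}x_i)\,b_j\,(y^{-1}x_i)^{-1},\\
t_{ij}&:\quad a_i\mapsto ca_ic^{-1},\qquad b_j\mapsto cb_jc^{-1}.
\end{align*}
Both are automorphisms. Indeed, $d_{ij}$ acts on $x_i,y$ by Artin's formula and fixes $x_ib_jx_i^{-1}$, while $t_{ij}$ is inner on the free factor $\langle a_i,b_j\rangle$.

Our main result is the following.

\begin{thm}[A faithful solution of FGYBE]
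\label{thm:main}
The automorphism $\tau=t_{12}d_{12}t_{12}^{-1}$ of $G*G$ is a solution of FGYBE. For every $n$, the Wada-type representation
\[ \rho:VB_n\to\aut(F_{3n}) \]
defined by $\tau$ is faithful.
\end{thm}

Every generator is sent to a conjugate of a generator. Moreover, for a finite group $H$, precomposition with $\tau$ is a solution of the set-theoretical Yang-Baxter equation, in braid form, on the finite set $\Hom(G,H)$. Since $F_{3n}$ is residually finite, we obtain:

\begin{cor}
The group $VB_n$ embeds in the welded braid group $WB_{3n}$. Any two virtual braids are distinguished by the action associated with some finite set-theoretical solution of the Yang-Baxter equation.
\end{cor}

The combinatorial part of the proof also applies to Dehn twists.

\begin{thm}
\label{thm:mcg}
For every $n$, the group $VB_n$ embeds in the mapping class group of a closed orientable surface.
\end{thm}

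We do not claim that the rank $3n$ is minimal. In particular, the question in \cite{sw} is written with $\aut(F_n)$, and we do not decide whether the rank can equal the number of strands. Of the seven types for $G=\Z$, six are unfaithful on $VB_3$. In the numbering of \cite[Theorem 1.1]{i}, types (5), (6) and (9) have finite order, types (7) and (8) satisfy a forbidden relation, and type (10) kills $(\sigma_1s_1)^2$. We do not know whether type (11) is faithful.

\section{Faithfulness}

The representation $\rho$ is obtained from the simpler one given by the $d_{ij}$ through a form of bending (compare \cite{jm}). We expand the Fox Jacobian of $\rho(g)$ as a polynomial, and find a term which cannot be canceled. The following standard fact passes from letters to terms.

Let $F$ be a free group with a fixed basis. The ring $\Q F$ has no zero divisors, and each $w\in F$ has a unique expression
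\begin{equation}
\label{eqn:fox}
w-1=\sum_z\frac{\partial w}{\partial z}\,(z-1),\qquad \frac{\partial w}{\partial z}\in\Q F,
\end{equation}
where $z$ runs over the basis \cite{f}. The elements $z-1$ are linearly independent over $\Q F$.

\begin{lem}
\label{lem:letter}
If $z^{\pm1}$ occurs in the reduced word of $w$, then $\partial w/\partial z\neq0$.
\end{lem}
\begin{proof}
An occurrence $w=w'zw''$ contributes $w'$ to the derivative, and an occurrence $w=w'z^{-1}w''$ contributes $-w'z^{-1}$. These prefixes are distinct elements of $F$, because the word is reduced.
\end{proof}

An {\em arrow} is a pair $u=(i,j)$ of distinct elements of $\{1,\ldots,n\}$, with {\em tail} $i$ and {\em head} $j$. Let $A$ be the Artin group with a generator $\delta_u=\delta_{ij}$ for each arrow, and relations
\[ \delta_{ij}\delta_{kl}=\delta_{kl}\delta_{ij},\qquad \delta_{ij}\delta_{jk}\delta_{ij}=\delta_{jk}\delta_{ij}\delta_{jk}, \]
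where different letters denote different indices. By a theorem of Rabenda (see \cite{bb,bcp}), $VB_n=A\rtimes S_n$. Here $\sigma_i=\delta_{i,i+1}$, and $S_n=\langle s_1,\ldots,s_{n-1}\rangle$ permutes the indices. For a set $X$ of arrows, let $A_X$ be the subgroup generated by the $\delta_u$ with $u\in X$. It is presented by the above relations among these generators \cite{l}.

Two arrows are {\em compatible} if they have different tails and different heads. A {\em clique} is a possibly empty set of pairwise compatible arrows. As a directed graph, a clique is a disjoint union of paths and cycles; cycles of length two are allowed. It is {\em connected} if it is one path or one cycle.

A {\em bending datum} in a group $\Gamma$ consists of a homomorphism $d:A\to\Gamma$ and elements $t_u\in\Gamma$, such that $t_u$ commutes with $t_v$ and $d(\delta_v)$ whenever $u,v$ are compatible. Put $\rho(\delta_u)=t_ud(\delta_u)t_u^{-1}$, and put $t_X=\prod_{u\in X}t_u$ for a clique $X$. Then $\rho(\delta_u)=t_Xd(\delta_u)t_X^{-1}$ for $u\in X$. Each relation of $A$ involves two compatible arrows, so $\rho$ is a homomorphism $A\to\Gamma$, and
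\begin{equation}
\label{eqn:bend}
\rho(h)=t_X\,d(h)\,t_X^{-1}\qquad(h\in A_X).
\end{equation}

\begin{lem}
\label{lem:solution}
The automorphisms $d(\delta_{ij})=d_{ij}$ and $t_{ij}$ form a bending datum in $\aut(F_{3n})$. In particular, $\tau$ is a solution of FGYBE.
\end{lem}
\begin{proof}
The definition of $d_{ij}$ involves only $x_i,x_j,a_i,b_j$, and that of $t_{ij}$ only $a_i,b_j$. This gives all the required commutations.

By symmetry it remains to check the braid relation for $d_{12}$ and $d_{23}$. Replace the generators $x_1,x_2,x_3,b_2,b_3$ by
\begin{gather*}
X_1=x_1,\qquad X_2=a_1x_2a_1^{-1},\qquad X_3=(a_1a_2)x_3(a_1a_2)^{-1},\\
x_1b_2x_1^{-1},\qquad (x_1a_1x_2)b_3(x_1a_1x_2)^{-1}.
\end{gather*}
The two automorphisms act on $X_1,X_2,X_3$ as the Artin generators. Both fix the last two elements, since $d_{12}$ fixes $x_1b_2x_1^{-1}$ and $x_1a_1x_2=X_1X_2a_1$, and $d_{23}$ fixes $x_2b_3x_2^{-1}$.
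\end{proof}

For a general bending datum, we now write $\rho(g)d(g)^{-1}$ as a product with as little cancellation as possible. Suppose that a {\em label} $\ell(g,u)$ is given for each $g\in A$ and each arrow $u$, together with a relation $\bowtie$ on labels, not necessarily symmetric. We ask for three conditions, for all $g\in A$.
\begin{itemize}
\item[{[C]}] If $u,v$ are compatible, then $\ell(g\delta_v,u)=\ell(g,u)$.
\item[{[I]}] If $u\neq v$ are incompatible, then $\ell(g,u)\bowtie\ell(g,v)$.
\item[{[W]}] Let $X$ be a connected clique and $u,v\in X$, possibly equal. If $h\in A_X$ and $h\notin A_{X-u}A_{X-v}$, then $\ell(g,u)\bowtie\ell(gh,v)$.
\end{itemize}
The graph in the next proof is the $1$-skeleton of a cube complex of the kind used in \cite{gp}. The rearrangement of paths follows the idea of \cite{cw,hw}.

\begin{prop}
\label{prop:order}
Let a bending datum be given, together with labels satisfying {\rm [C], [I]} and {\rm [W]}. For each $g\neq1$ in $A$ there is an expression
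\begin{equation}
\label{eqn:product}
\rho(g)d(g)^{-1}=\prod_{p=1}^{k}d(g_p)\,t_{u_p}^{\varepsilon_p}\,d(g_p)^{-1}\qquad(k\geq1,\ \varepsilon_p=\pm1)
\end{equation}
with the following property. Put $\ell_p=\ell(g_p,u_p)$, and let $\prec$ be the transitive closure of the relation ``$p<q$ and $\ell_p\bowtie\ell_q$''. If $p<q$ and the arrows $u_p,u_q$ have the same head, then $p\prec q$.
\end{prop}
\begin{proof}
Consider the graph whose vertices are the pairs $[g,X]=(gA_X,X)$, with $X$ a clique. If $u\notin X$ and $X\cup u$ is a clique, join $[g,X]$ to $[g,X\cup u]$ by an edge of {\em type} $u$ and label $\ell(g,u)$. The label is well defined by [C]. The graph is connected, because $[g,\emptyset]$ and $[g\delta_u,\emptyset]$ have the common neighbor $[g,\{u\}]$.

By (\ref{eqn:bend}), the element $P[g,X]=\rho(g)t_Xd(g)^{-1}$ depends only on the vertex, and
\[ P[g,X]^{-1}P[g,X\cup u]=d(g)t_ud(g)^{-1}. \]
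Hence every path from $[1,\emptyset]$ to $[g,\emptyset]$ gives an expression (\ref{eqn:product}). We choose a shortest path.

A {\em square} is a circuit with vertices $[f,Y]$, $[f,Y\cup u]$, $[f,Y\cup u\cup v]$, $[f,Y\cup v]$, where $u\neq v$ lie outside $Y$. Opposite edges of a square have the same type and label. Adjacent edges have compatible types.

\begin{claim}
\label{claim:square}
Let a path of length two have distinct ends and successive labels $\ell,\ell'$. Then $\ell\bowtie\ell'$, or the path lies in a square.
\end{claim}
\begin{proof}[Proof of Claim]
Let $X$ be the clique of the middle vertex. If one end has a smaller clique and the other a larger one, the path lies in a square.

Suppose that the ends are $[f,X\cup u]$ and $[f,X\cup v]$, so $u\neq v$. If $u,v$ are compatible we have a square, and otherwise [I] applies.

Suppose finally that the ends are $[f,X-u]$ and $[fh,X-v]$, with $h\in A_X$. If $h=h_1h_2$ with $h_1\in A_{X-u}$ and $h_2\in A_{X-v}$, the ends are $[fh_1,X-u]$ and $[fh_1,X-v]$. Then $u\neq v$ and we have a square. Assume that there is no such factorization. The subgroups of $A_X$ given by different components of $X$ commute, so $u,v$ lie in the same component $X_0$. Write $h=h_0h'$ with $h_0\in A_{X_0}$ and $h'\in A_{X-X_0}$. Then $h_0\notin A_{X_0-u}A_{X_0-v}$, and $\ell'=\ell(fh_0,v)$ by [C]. So [W] applies.
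\end{proof}

Now let $p<q$ and $p\not\prec q$. Choose a linear extension of $\prec$ in which $q$ precedes $p$. Sort the sequence $1,\ldots,k$ into this order by exchanging adjacent entries which are out of order. No pair is exchanged twice, so at each step the entries $p',q'$ to be exchanged satisfy $p'<q'$. Also $p'\not\prec q'$, so $\ell_{p'}\bowtie\ell_{q'}$ fails.

By Claim \ref{claim:square}, each step is realized by pushing the current shortest path across a square, which exchanges the two types and labels. At some step $p$ and $q$ are exchanged. Hence $u_p,u_q$ are compatible, and their heads differ.
\end{proof}

Condition [W] concerns only braids in a disc or an annulus. Let $X$ be a connected clique. Renumber its vertices as $1,\ldots,m$, so that its arrows are $(k,k+1)$, with $1\leq k<m$ for a path and $k\in\Z/m$ for a cycle. Correspondingly, let
\[ S=[\tfrac12,m+\tfrac12]\times[0,1]\qquad\text{or}\qquad S=(\mathbb{R}/m\Z)\times[0,1], \]
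punctured at the points $(k,\frac12)$. For $u=(k,k+1)$, let $\omega_u=\{k+\frac12\}\times[0,1]$, and let $H_u$ be the half twist along $[k,k+1]\times\{\frac12\}$. Mapping classes fix the boundary pointwise.

The map $\delta_u\mapsto H_u$ defines an injective homomorphism $A_X\to\Mod(S)$, written $h\mapsto\hat h$. For a path this is Artin's theorem. For a cycle it follows from the decomposition of the annular braid group as $A_X\rtimes\Z$ \cite{kp}. When $m=2$, that group is $\langle\sigma,\zeta\mid\zeta^2\sigma=\sigma\zeta^2\rangle$, and the half twists $\sigma,\zeta\sigma\zeta^{-1}$ are free generators of a subgroup even modulo $\zeta^2$.

We relate this to the datum of Lemma \ref{lem:solution}. From now on $F\subset F_{3n}$ denotes the free factor generated by all the $x_i$ and $a_i$. Each $d(g)$ preserves $F$, and
\[ d(g)(b_j)=w_j(g)\,b_j\,w_j(g)^{-1},\qquad w_j(gh)=d(g)(w_j(h))\,w_j(g) \]
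for unique elements $w_j(g)\in F$. By induction, the exponent sum of each $a_i$ in $w_j(g)$ is zero, and so is the total exponent sum of the letters $x_1,\ldots,x_n$.

Regard $a_k$ as the boundary path from $(k,0)$ to $(k+1,0)$. Regard $x_k$ as the loop at $(k,0)$ which rises to the puncture $(k,\frac12)$, encircles it clockwise and returns. These paths freely generate the fundamental groupoid of $S$ with base points $(k,0)$. With the appropriate handedness, $H_u$ acts on them as $d_u$ does.

For $v=(k,k+1)$, let $r_v$ be the path which runs from $(k,0)$ to $(k+\frac12,0)$ and then up $\omega_v$. It is fixed by $H_u$ for $u\neq v$. The path $x_kr_v$ passes to the left of the $k$-th puncture, so it is fixed by $H_v$. Thus $H_v(r_v)=y^{-1}x_kr_v$ with $y=a_kx_{k+1}a_k^{-1}$. Comparing with the definition of $d_v$, we get by induction
\begin{equation}
\label{eqn:wall}
\hat h(r_v)=w_{k+1}(h)\,r_v\qquad(h\in A_X).
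\end{equation}

\begin{lem}
\label{lem:wall}
Let $u,v\in X$ and $h\in A_X$. Let $\omega'\neq\omega_v$ be either $\omega_u$ or a nearby parallel arc. If $\hat h(\omega_v)$ is homotopic, relative to its ends, to a path disjoint from $\omega'$, then $h\in A_{X-u}A_{X-v}$.
\end{lem}
\begin{proof}
By the bigon criterion \cite[\S1.2]{fm} we may assume that $\hat h(\omega_v)$ is disjoint from $\omega'$. Cutting $S$ along $\omega'$ gives one or two punctured discs, whose mapping class groups are generated by the half twists indexed by $X-u$. The arcs $\omega_v$ and $\hat h(\omega_v)$ have the same ends and lie in the same disc.

They also have the same number of punctures on their left in this disc. Indeed, up to sign, the difference is the sum of the winding numbers of the loop $\hat h(\omega_v)\omega_v^{-1}$ about the punctures. By (\ref{eqn:wall}) this is, up to sign, the total exponent sum of the letters $x_i$ in $w_{k+1}(h)$, which is zero.

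Hence some $h_1\in A_{X-u}$ satisfies $\hat h_1(\omega_v)=\hat h(\omega_v)$ up to isotopy. The class $\hat h_1^{-1}\hat h$ fixes $\omega_v$, so it comes from the surface cut along $\omega_v$. It therefore equals $\hat h_2$ for some $h_2\in A_{X-v}$. By injectivity, $h=h_1h_2$.
\end{proof}

Next we construct the labels for Theorem \ref{thm:main}. Put $R=\Q F$ and $K=\Q(\beta_1,\ldots,\beta_n)$, where the $\beta_j$ are commuting variables. Let $M_0$ be the free left $R$-module on symbols $[x_i],[a_i],[b_i]$, and let $M=K\otimes_{\Q}M_0$.

Let $w\mapsto\overline w$ be the homomorphism from $F_{3n}$ to the units of $KF$ which is the identity on $F$ and sends $b_j$ to $1-\beta_j$. Define $\partial:F_{3n}\to M$ by
\[ \partial(ww')=\partial w+\overline w\,\partial w',\qquad \partial x_i=[x_i],\quad\partial a_i=[a_i],\quad\partial b_j=\beta_j[b_j]. \]
Each $\varphi$ in the group generated by the $d_u$ and $t_u$ induces a $K$-algebra automorphism $\overline\varphi$ of $KF$ with $\overline\varphi(\overline w)=\overline{\varphi(w)}$. For $d_u$ it is given by restriction to $F$, and for $t_u$ it is the identity. There is a unique $\overline\varphi$-semilinear map $\varphi_*$ of $M$ with $\varphi_*\partial=\partial\varphi$, and $(\varphi\psi)_*=\varphi_*\psi_*$.

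Write $D(g)=d(g)_*$. For $w\in F$ we have $\partial(wb_jw^{-1})=\beta_j(\partial w+w[b_j])$, so
\begin{equation}
\label{eqn:D}
D(g)[b_j]=\partial w_j(g)+w_j(g)[b_j].
\end{equation}
Thus every $D(g)$ preserves $M_0$: it does not involve the variables $\beta_j$.

For $u=(i,j)$, put $e_u=[a_i]-(1-a_i)[b_j]$. Let $f_u:M_0\to R$ be the $R$-linear map with
\[ f_u[a_i]=1-a_i,\qquad f_u[b_j]=1, \]
which vanishes on the other basis elements, and put $N_u(\xi)=f_u(\xi)e_u$. The commutator $c$ in the definition of $t_u$ satisfies $\overline c=1$ and $\partial c=\beta_je_u$. Hence $\partial(czc^{-1})=\partial z+(1-\overline z)\beta_je_u$ for $z=a_i,b_j$. Since $f_u(e_u)=0$, we get
\begin{equation}
\label{eqn:t}
(t_u^{\pm1})_*=1\pm\beta_jN_u.
\end{equation}

\begin{lem}
\label{lem:labels}
Define $\ell(g,u)=D(g)N_uD(g)^{-1}$, and let $N\bowtie N'$ mean $NN'\neq0$. Then {\rm [C], [I]} and {\rm [W]} hold.
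\end{lem}
\begin{proof}
Condition [C] follows from (\ref{eqn:t}), because $t_u$ commutes with $d_v$. For the others, note that
\[ N_uD(h)N_v(\xi)=d(h)(f_v(\xi))\,f_u(D(h)e_v)\,e_u. \]
So $\ell(g,u)\bowtie\ell(gh,v)$ if and only if $f_u(D(h)e_v)\neq0$. Write $u=(i,j)$ and $v=(k,l)$.

If $u\neq v$ are incompatible, then $f_u(e_v)$ equals $1-a_i$ when $i=k$, and $a_k-1$ when $j=l$. This proves [I].

For [W], let $u,v\in X$ and $h\in A_X$, and put $w=w_l(h)$. Assume that $f_u(D(h)e_v)=0$. By (\ref{eqn:D}),
\[ D(h)e_v=[a_k]-(1-a_k)(\partial w+w[b_l]). \]

\noindent\textbf{Case 1:} $u\neq v$. Then $i\neq k$ and $j\neq l$, so
\[ 0=f_u(D(h)e_v)=-(1-a_k)\frac{\partial w}{\partial a_i}(1-a_i). \]
By Lemma \ref{lem:letter}, the reduced word of $w$ does not contain $a_i^{\pm1}$. Among the generating paths of the groupoid, only $a_i$ meets $\omega_u$. So the path $wr_v$ misses $\omega_u$. By (\ref{eqn:wall}) and Lemma \ref{lem:wall}, $h\in A_{X-u}A_{X-v}$.

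\smallskip
\noindent\textbf{Case 2:} $u=v$. Using (\ref{eqn:fox}), we find
\[ 0=(1-a_i)\Bigl(1-w-\frac{\partial w}{\partial a_i}(1-a_i)\Bigr)=(1-a_i)\sum_{z\neq a_i}\frac{\partial w}{\partial z}(1-z). \]
So $\partial w/\partial z=0$ for all $z\neq a_i$, and $w$ is a power of $a_i$ by Lemma \ref{lem:letter}. Its exponent sum is zero, so $w=1$. Thus $\hat h(\omega_v)$ is homotopic to $\omega_v$, and Lemma \ref{lem:wall} applies with a parallel arc $\omega'$.
\end{proof}

We can now find the uncanceled term. Related uses of transvections with variable parameters appear in \cite{h}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the abelianization of $F_{3n}$, the group $A$ fixes the classes of the $a_i$, and $S_n$ permutes them faithfully. So the kernel of $\rho$ lies in $A$.

Let $1\neq g\in A$. Apply Proposition \ref{prop:order} with the labels of Lemma \ref{lem:labels}, and let $j_p$ be the head of $u_p$. By (\ref{eqn:t}),
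\begin{equation}
\label{eqn:poly}
\rho(g)_*D(g)^{-1}=\prod_{p=1}^k(1+\varepsilon_p\beta_{j_p}\ell_p).
\end{equation}
In the expansion, a subset $\{p_1<\cdots<p_r\}$ contributes the term
\[ \pm\beta_{j_{p_1}}\cdots\beta_{j_{p_r}}\,\ell_{p_1}\cdots\ell_{p_r}. \]
Each $\ell_p$ has the form $\xi\mapsto f_p(\xi)e_p$, where $f_p\neq0$ is $R$-linear and $0\neq e_p\in M_0$. Hence
\[ \ell_{p_1}\cdots\ell_{p_r}(\xi)=f_{p_r}(\xi)\,f_{p_{r-1}}(e_{p_r})\cdots f_{p_1}(e_{p_2})\,e_{p_1}. \]
Since $R$ has no zero divisors, the term is nonzero exactly when $\ell_{p_\nu}\bowtie\ell_{p_{\nu+1}}$ for all $\nu<r$. In particular, only chains for $\prec$ contribute. Every maximal chain does contribute, because its consecutive elements have nothing between them, and so satisfy the relation which generates $\prec$.

Put $J_0=\emptyset$. For $j=1,\ldots,n$, obtain $J_j$ from $J_{j-1}$ by adding every $p$ with $j_p=j$ which is comparable with all elements of $J_{j-1}$. Indices with the same head are comparable, so $J=J_n$ is a chain. By construction it is maximal, and in particular nonempty.

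No other chain $J'$ gives the same monomial in the $\beta_j$. Indeed, suppose that $J'$ and $J$ have the same elements with heads less than $j$. Then every element of $J'$ with head $j$ belongs to $J$. The exponents of $\beta_j$ agree, so the elements with head $j$ agree too. By induction $J'=J$.

Thus the term of $J$ is not canceled, and a nonconstant monomial has a nonzero coefficient in (\ref{eqn:poly}). So the operator (\ref{eqn:poly}) does not preserve $M_0$. Since $D(g)^{-1}$ does, $\rho(g)\neq1$.
\end{proof}

For Theorem \ref{thm:mcg} we use a second bending datum, on a plumbing of annuli as in \cite{pv}. For each arrow $u$ take five circles $C_u,E_u^\pm,B_u^\pm$. Make them cross at the following points, all distinct.
\begin{itemize}
\item For each triple $(i,j,k)$ with $i\neq j\neq k$, the circles $C_{ij}$ and $C_{jk}$ have one crossing, said to lie {\em over} $j$. Thus $C_{ij}$ and $C_{ji}$ cross twice.
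\item For each sign $\epsilon$, the circle $E_u^\epsilon$ crosses each of $C_u$ and $B_u^\epsilon$ once.
\item For each sign $\epsilon$ and incompatible $u\neq v$, the circles $E_u^\epsilon$ and $E_v^\epsilon$ cross once.
\end{itemize}
On $C_{ij}$, let the two crossings with $E_{ij}^\pm$ separate the crossings over $i$ from those over $j$. Thicken this connected graph to an oriented surface $Y$ in which the circles cross transversely. Cap each boundary component with a surface of genus two, obtaining a closed surface $Z$. A curve will mean an isotopy class of essential simple closed curves, and two curves {\em meet} if their geometric intersection number $i(\cdot,\cdot)$ is positive.

For curves $\alpha,\alpha'$ in $Z$ which meet $\gamma$, let $\tw_\gamma(\alpha,\alpha')$ be their annular projection distance. It is symmetric, satisfies the triangle inequality, and is unchanged when a mapping class is applied to all three curves. Write $T_\gamma$ for the Dehn twist. By \cite[\S2.4]{mm} and \cite{be}, there is an integer $\kappa\geq1$ such that
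\begin{enumerate}
\item[(a)] $\tw_\gamma(\alpha,\alpha')\leq\kappa$ if $i(\alpha,\alpha')\leq1$;
\item[(b)] $\tw_\gamma(\alpha,T_\gamma^N\alpha)\geq|N|-\kappa$;
\item[(c)] $\min\{\tw_\gamma(\alpha,\gamma'),\tw_{\gamma'}(\alpha,\gamma)\}\leq\kappa$ if $\alpha,\gamma,\gamma'$ meet pairwise.
\end{enumerate}
From now on, put
\[ d(\delta_u)=T_{C_u},\qquad t_u=(T_{E_u^+}T_{E_u^-})^{7\kappa}. \]
The crossing pattern shows that this is a bending datum in $\Mod(Y)$.

\begin{lem}
\label{lem:curves}
Define $\ell(g,u)=d(g)(E_u^+\cup E_u^-)$. Let $\ell\bowtie\ell'$ mean that each component of either multicurve meets the other multicurve. Then {\rm [C], [I]} and {\rm [W]} hold.
\end{lem}
\begin{proof}
Conditions [C] and [I] follow from the crossing pattern. For [W] we may take $g=1$. Let $Y_X$ be a regular neighborhood of the circles $C_w,E_w^\pm$ with $w\in X$. It is $\pi_1$-injective in $Z$, so intersection numbers can be computed in $Y_X$.

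The annulus around $C_w$ has a rotation of order two with one fixed point in each component of $C_w-(E_w^+\cup E_w^-)$. Place these fixed points at the crossings with the neighboring circles of $X$, where there are any. The rotations fit together and extend to an involution $\iota$ of $Y_X$ which exchanges $E_w^+$ and $E_w^-$.

The quotient is the surface $S$, with branch points at its punctures, together with a band joining the two ends of each $\omega_w$. The circles $E_w^\pm$ map to the union $\overline E_w$ of $\omega_w$ and the core of its band. After reflecting $S$ in its horizontal midline if necessary, $T_{C_w}$ is a lift of $H_w$.

Suppose that $\ell(1,u)\bowtie\ell(h,v)$ fails. Since $\iota$ exchanges the components of each multicurve, their intersection number is zero. Put $\overline E_u$ and $\hat h(\overline E_v)$ in minimal position in the punctured quotient. If they intersect, their preimages have an innermost bigon. The involution moves both curves bounding this bigon off themselves, so the bigon is disjoint from its image. It then projects to a bigon without punctures, which is impossible.

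Hence $\overline E_u$ and $\hat h(\overline E_v)$ are disjoint. Put them and the cocores of the bands in minimal position simultaneously, and cut along the cocores. Each of the two curves runs once through its own band and misses the others. If $u=v$, they run through the band in parallel. So the resulting arcs satisfy the hypothesis of Lemma \ref{lem:wall}, and $h\in A_{X-u}A_{X-v}$.
\end{proof}

We finish with a ping-pong argument modeled on \cite{clm,k}. The curves $B_u^\pm$ make one exponent suffice for infinitely many twists.

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Let $1\neq g\in A$, and write the product (\ref{eqn:product}) given by Lemma \ref{lem:curves} as $\varphi_1\cdots\varphi_k$. Thus $\varphi_p$ is the $\pm7\kappa$-th power of the multitwist along $\ell_p$.

The group $d(A)$ fixes every curve $B_u^\pm$. So a component $\gamma=d(g_p)E_{u_p}^\epsilon$ of $\ell_p$ meets $B(\gamma)=B_{u_p}^\epsilon$ once, and meets none of the other curves $B_v^\pm$. Let $U(\gamma)$ be the set of curves $\alpha$ which meet $\gamma$ and satisfy $\tw_\gamma(\alpha,B(\gamma))>3\kappa$. The twist along the other component of $\ell_p$ fixes $\gamma$ and $B(\gamma)$. So for $\alpha$ meeting $\gamma$, (b) gives
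\begin{equation}
\label{eqn:ping}
\tw_\gamma(\alpha,B(\gamma))\leq2\kappa\quad\Longrightarrow\quad\varphi_p(\alpha)\in U(\gamma).
\end{equation}
Fix a component $\gamma_0$ of $\ell_k$, and put $\alpha_0=B(\gamma_0)$.

\begin{claim}
\label{claim:ping}
For each $p$ there are $q\geq p$ and a component $\gamma$ of $\ell_q$ such that $\varphi_p\cdots\varphi_k(\alpha_0)\in U(\gamma)$, and none of $\ell_p,\ldots,\ell_{q-1}$ meets $\gamma$.
\end{claim}
\begin{proof}[Proof of Claim]
For $p=k$, use (a) and (\ref{eqn:ping}). Suppose that $q$ and $\gamma$ work for $p+1$, and put $\alpha=\varphi_{p+1}\cdots\varphi_k(\alpha_0)$.

Assume first that a component $\gamma'$ of $\ell_p$ meets $\gamma$. By (a), $\tw_\gamma(\gamma',B(\gamma))\leq\kappa$, so $\tw_\gamma(\alpha,\gamma')>2\kappa$. Hence $\alpha$ meets $\gamma'$ by (a), and $\tw_{\gamma'}(\alpha,\gamma)\leq\kappa$ by (c). Using (a) once more, $\tw_{\gamma'}(\alpha,B(\gamma'))\leq2\kappa$. So $\varphi_p(\alpha)\in U(\gamma')$, and we replace $q,\gamma$ by $p,\gamma'$.

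Otherwise none of $\ell_p,\ldots,\ell_{q-1}$ is related to $\ell_q$ by $\bowtie$, so $p\not\prec q$. Proposition \ref{prop:order} gives $u_p\neq u_q$. Thus $\ell_p$ misses both $\gamma$ and $B(\gamma)$, and $\varphi_p$ preserves $U(\gamma)$.
\end{proof}

By Claim \ref{claim:ping}, the curve $\rho(g)(\alpha_0)=\varphi_1\cdots\varphi_k(\alpha_0)$ lies in some $U(\gamma)$. By (a), $\alpha_0$ does not. So $\rho(g)$ moves $\alpha_0$ in $Z$.

It remains to include $S_n$. By the Krasner--Kaloujnine theorem, $VB_n$ embeds in the regular wreath product $A\wr S_n$. Using two handles outside $Y$, choose a surjection $\pi_1(Z)\to S_n$ which kills $\pi_1(Y)$. The corresponding cover $\widetilde Z$ contains $n!$ disjoint copies of $Y$, permuted regularly by $S_n$. Applying $\rho$ on each copy gives a homomorphism $A\wr S_n\to\Mod(\widetilde Z)$.

An element with nontrivial image in $S_n$ sends a lift of $B_u^+$ into a different copy of $Y$, where it no longer meets the original lift of $E_u^+$. Any other nontrivial element has a coordinate $g\neq1$, and moves a lift of the corresponding curve $\alpha_0$. Hence the homomorphism is injective.
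\end{proof}

\end{document}
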